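# Computable type beyond manifolds and polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iljazović proved that a semicomputable compact manifold with semicomputable boundary is computable. Amir and Hoyrup showed that a finite simplicial pair behaves in this way exactly when it has the ε-surjection property. We prove that this property characterizes strong computable type in a much larger class of compact absolute neighbourhood retracts (ANRs). The class contains all finite CW complexes, all locally conical ANRs, and all products of two ANRs without isolated points. As a consequence, every finite-dimensional homogeneous compact ANR has computable type. The characterization fails for ANRs in general, already in dimension 3, and the halting problem is exactly the oracle needed to restore sufficiency.

## 1. Introduction

A compact subset of a computable metric space is *semicomputable* if the finite unions of rational balls that cover it can be enumerated. It is *computable* if, in addition, the rational balls that meet it can be enumerated.

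A compact metrizable pair $(X,A)$ has *computable type* if, for every homeomorphic copy $(X',A')$ with $X'$ and $A'$ semicomputable, the set $X'$ is computable. It has *strong computable type* if this holds relative to every oracle. The strong notion is the one that can be characterized, since a pair with no semicomputable copy has computable type vacuously. A space $X$ is identified with $(X,\emptyset)$.

We say that $(X,A)$ has the *ε-surjection property* if, for some $\varepsilon>0$, every map $f:X\to X$ with $f|_A=\mathrm{id}$ and $d(f,\mathrm{id})<\varepsilon$ is surjective. This does not depend on the metric.

### Previous results

* Miller [Mi] treated spheres and balls in Euclidean space. Iljazović [Il] proved that $(M,\partial M)$ has computable type for every compact manifold $M$. Iljazović and Sušić [IS] allowed more general ambient spaces.
* Amir and Hoyrup [AH1] proved that a finite simplicial pair $(X,A)$, with $A$ nowhere dense, has computable type if and only if it has the ε-surjection property. In [AH3] they studied this property for locally conical spaces, and showed that it is decidable for simplicial pairs.
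* In [AH2] they introduced strong computable type, which for simplicial pairs coincides with computable type. It follows from minimality for a $\Sigma^0_2$ topological invariant. It implies the ε-surjection property [AH2, Corollary 5.5], but the converse fails for general compact pairs [AH2, Example 5.7]. They also gave a topological condition that is sufficient relative to some oracle.

To my knowledge, the sufficiency of the ε-surjection property was not settled for finite CW complexes or for ANRs.

### New results

A subset is *null-homotopic in* a space if its inclusion is homotopic to a constant map. We write $W-x$ for $W\setminus\{x\}$.

**Definition.** An ANR $X$ is *tame at* $p$ if every open $W_1\ni p$ contains an open $W\ni p$ such that a dense set of points $x\in W$ satisfy one of the following:

* **(T1)** every loop in $W-x$ is null-homotopic in $W_1-x$;
* **(T2)** $W-x$ is the union of two open sets, each null-homotopic in $W_1-x$.

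We call $X$ *tame* if it is tame at every point.

**Theorem A.** *Let $A\subseteq X$ be compact ANRs, with $X$ tame and $A$ nowhere dense (possibly empty). Then $(X,A)$ has strong computable type if and only if it has the ε-surjection property.*

The new part is "if". No triangulation, dimension bound or computable model of $X$ is assumed, and $A$ may be wildly embedded.

**Theorem B.** *A compact ANR is tame at $p$ if $p$ has an open neighbourhood homeomorphic to any of the following:*

* *(a) an open subset of a finite CW complex;*
* *(b) the open cone over a compact space, with apex $p$;*
* *(c) a product of two spaces without isolated points;*
* *(d) an open subset of a CAT(κ) space;*
* *(e) a space with the disjoint $(0,2)$-cells property: any point and any map of the 2-disc can be approximated by a point and a map missing it;*
* *(f) a space with a dense set of points that have Euclidean neighbourhoods of dimension other than 2.*

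By (b), Theorem A contains both Iljazović's theorem (see §5) and the sufficiency theorem of [AH1]. It also extends the theorem on closed manifolds to a class with no assumed local structure.

**Corollary C.** *Every finite-dimensional, topologically homogeneous compact ANR has strong computable type.*

Finally, tameness cannot be dropped, even at a single point.

**Theorem D.**

1. *Let $A\subseteq X$ be compact ANRs, with $A$ nowhere dense. If $(X,A)$ has the ε-surjection property, then it has computable type relative to every oracle $\mathcal O\ge_T\emptyset'$.*
2. *There is a semicomputable 3-dimensional compact ANR in a Euclidean space that has the ε-surjection property, is tame at every point but one, and is computable relative to $\mathcal O$ only if $\mathcal O\ge_T\emptyset'$.*

As in [Il], the proof of Theorem A is local. Near each point we fix a null-homotopic map from a polyhedron that becomes essential when a nearby point is deleted. We certify that a ball meets $X$ by showing that deleting the ball makes this map essential. Essentiality is not semidecidable in general, but tameness reduces it to the decision algorithm of Filakovský and Vokřínek [FV]. That algorithm was used for a different purpose in [AH3].

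## 2. Conventions

Maps are continuous and polyhedra are compact. A map is *essential* if it is not homotopic to a constant map.

By [AH2, §3 and §4.1], it suffices to consider copies in the Hilbert cube $Q=[0,1]^{\mathbb N}$, with $d(x,y)=\sum 2^{-i}|x_i-y_i|$. A compact subset of $Q$ is semicomputable if and only if its complement is effectively open.

A *block* is a set $P\times[0,1]\times[0,1]\times\cdots$, where $P\subseteq[0,1]^n$ is a finite union of closed rational boxes. Every compact subset of $Q$ has arbitrarily small block neighbourhoods. Inclusion between blocks is decidable. For a semicomputable set $S$ and a block $Y$, the relation $S\subseteq\operatorname{int}Y$ is semidecidable, uniformly in $S$ and $Y$.

We use the following standard facts; see [Bo].

* **(R1)** A compact ANR $X\subseteq Q$ admits a retraction $r$ from an open neighbourhood. Close maps $f,g$ into $X$ are joined by the *straight homotopy* $r((1-t)f+tg)$. It has small tracks and is stationary where $f=g$.
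* **(R2)** Open subsets and retracts of ANRs are ANRs. An ANR has the homotopy type of a CW complex. Each neighbourhood of a point of an ANR contains an open neighbourhood that is null-homotopic in it.
* **(R3)** A null-homotopic map from a closed subset of a metric space into an ANR extends over the whole space.

## 3. Finitely essential maps

Let $P$ be a nonempty polyhedron. Call $f:P\to T$ *finitely essential* if $gf$ is essential for some map $g:T\to Z$ into a space all of whose fundamental groups are finite. The space $Z$ need not be connected. This notion is homotopy invariant. If a composite $hf$ is finitely essential, then so is $f$.

**Lemma 1.** *For simplicial maps $f:P\to T$ between finite complexes, being finitely essential is semidecidable. Being essential is decidable relative to $\emptyset'$.*

*Proof.* Being null-homotopic is semidecidable by simplicial approximation. This gives the second claim.

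Suppose $g:T\to Z$ shows that $f$ is finitely essential. On each component of $T$, the kernel of $g_*$ has finite index in the fundamental group, so it is finitely generated. Attach 2-cells along generators of these kernels. The result is a finite complex with finite fundamental groups, over which $g$ extends. We may therefore take $Z$ to be a finite simplicial complex and $g$ to be simplicial on an iterated barycentric subdivision of $T$.

Enumerate all such pairs $(Z,g)$. Coset enumeration semidecides whether all components of $Z$ have finite fundamental groups. When they do, it yields their universal covers as finite complexes. The map $gf$ is null-homotopic exactly when its image lies in one component and its restriction to each component of $P$ has a null-homotopic lift to the universal cover.

The existence of a lift is decidable. Whether a lift is null-homotopic is decidable by [FV, Theorem A], which decides pointed homotopy of simplicial maps between finite complexes with simply connected target. For such targets, pointed and free homotopy agree. ∎

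**Lemma 2.** *Let $S$ be a simply connected CW complex and $\Gamma$ a wedge of circles. Every essential map $f:P\to S\vee\Gamma$ is finitely essential.*

*Proof.* The target is connected, so $f$ is essential on some component of $P$. We may assume that $P$ is connected.

The group $\Phi=\pi_1(S\vee\Gamma)$ is free, hence residually finite. For a surjection $\theta$ from $\Phi$ onto a finite group, let $\Gamma_\theta$ be $\Gamma$ with 2-cells attached to kill $\ker\theta$. Then $Z_\theta=S\vee\Gamma_\theta$ has finite fundamental group. If $f_*\pi_1(P)\ne1$, choose $\theta$ that does not kill this subgroup, and we are done.

Otherwise $f$ has a lift $\tilde f$ to the universal cover. This cover is the tree $\tilde\Gamma$ with a copy $S_\gamma$ of $S$ attached at each vertex $\gamma\in\Phi$. By compactness, the image of $\tilde f$ lies in
$$T_D=\tilde\Gamma\cup\bigcup_{\gamma\in D}S_\gamma$$
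for a finite set $D$. The map $c:T_D\to\bigvee_D S$ collapsing the tree is a homotopy equivalence, so $c\tilde f$ is essential.

Choose $\theta$ injective on $D$. Then $c$ factors through the natural map $T_D\to\tilde Z_\theta$, by collapsing $\tilde\Gamma_\theta$ together with the copies of $S$ not indexed by $\theta(D)$. So $P\to\tilde Z_\theta$ is essential. By homotopy lifting, so is $P\to Z_\theta$. ∎

**Lemma 3.** *Let $x\in W\subseteq W_1$ satisfy (T1) or (T2). If $f:P\to W-x$ is essential in $W_1-x$, then it is finitely essential in $W-x$.*

*Proof.* Under (T1), the inclusion $W-x\to W_1-x$ lifts to a map $g$ into the disjoint union of the universal covers of the components of $W_1-x$. Then $gf$ is essential.

Under (T2) we use a classical argument from Lusternik–Schnirelmann theory. Write $W-x=U_1\cup U_2$. Both sets are nonempty, since $f$ is essential in $W_1-x$. The double mapping cylinder of $U_1\leftarrow U_1\cap U_2\to U_2$ maps to $W-x$ by a homotopy equivalence [Ha, Proposition 4G.2]. Its map to $W_1-x$ extends over cones attached to $U_1$ and $U_2$.

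Hence the inclusion $W-x\to W_1-x$ factors, up to homotopy, through a map $g:W-x\to\Sigma C$. Here $C$ is a CW complex homotopy equivalent to $U_1\cap U_2$, and $\Sigma$ is the unreduced suspension. In particular, $gf$ is essential.

If $C$ is empty, then $\Sigma C=S^0$ and we are done. Otherwise $\Sigma C$ is homotopy equivalent to the wedge of some circles and the simply connected suspensions of the components of $C$. Apply Lemma 2 to $gf$. ∎

## 4. Probes

In §§4–5, $A\subseteq X\subseteq Q$ are compact ANRs.

**Lemma 4.** *Let $V,W$ be open in $X$ and let $p\in V$. Let $F\subseteq W$ be compact, with $F\cap V\subseteq A$. Then there are a block neighbourhood $N$ of $F$, a map $\rho:N\to W$, and an open set $V_0$ with $p\in V_0\subseteq V$, such that*
$$\rho|_F=\mathrm{id},\qquad \rho(N)\cap V_0\subseteq A .$$

*Proof.* Let $r$ and $r_A$ be neighbourhood retractions onto $X$ and $A$. Choose $\delta>0$ with $X\cap B(p,4\delta)\subseteq V$. Let $\lambda:Q\to[0,1]$ be $0$ on $B(p,2\delta)$ and $1$ outside $B(p,3\delta)$. Put
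$$\sigma(y)=\begin{cases}y&\text{if }d(y,p)>3\delta,\\ \lambda(y)y+(1-\lambda(y))r_A(y)&\text{if }y\in\operatorname{dom}r_A.\end{cases}$$
The two formulas agree where both apply. Their open domains cover $F$, because points of $F$ within $3\delta$ of $p$ lie in $A$. For the same reason, $\sigma|_F=\mathrm{id}$.

So on a small block neighbourhood $N$ of $F$, the map $\rho=r\sigma$ is defined, takes values in $W$, and moves points by less than $\delta$. Let $V_0=X\cap B(p,\delta)$. If $\rho(y)\in V_0$, then $d(y,p)<2\delta$, and hence $\rho(y)=r_A(y)\in A$. ∎

A *probe at* $p$ is a triple $(\varphi,V,W)$ such that:

* $V$ and $W$ are open in $X$, and $p\in V\subseteq W$;
* $\varphi:P\to W$ is a null-homotopic map from a nonempty polyhedron;
* $\varphi(P)\cap V\subseteq A$.

For $x\in V\setminus A$, let $\varphi_x$ denote $\varphi$ regarded as a map into $W-x$. The probe is *good* if $\varphi_x$ is essential for a dense set of $x\in V\setminus A$. It is *finitely good* if $\varphi_x$ is finitely essential for a dense set of such $x$.

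**Proposition 5.** *The pair $(X,A)$ has the ε-surjection property if and only if every non-isolated point has a good probe. In that case, every non-isolated point at which $X$ is tame has a finitely good probe.*

*Proof.* Suppose the property holds with constant $\varepsilon$, and let $p$ be non-isolated. Put $W_1=X\cap B(p,\varepsilon/2)$. If $X$ is tame at $p$, take $W\subseteq W_1$ as in the definition of tameness. Otherwise put $W=W_1$.

Choose an open $W_0\ni p$ that is null-homotopic in $W$, a compact neighbourhood $K\subseteq W_0$ of $p$, and an open $V$ with $p\in V\subsetneq K$. Put
$$F=(K\setminus V)\cup(K\cap A).$$

For each $x\in V\setminus A$, the inclusion $F\to W_1-x$ is essential. Otherwise (R3) extends it to a map $K\to W_1-x$. Together with the identity on $X\setminus V$, this gives a map $X\to X$ that fixes $A$, moves points by less than $\varepsilon$, and misses $x$. That is impossible.

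Lemma 4 gives $\rho:N\to W_0$ and $V_0\subseteq V$. Write $N=P\times[0,1]\times\cdots$ and set $\varphi(z)=\rho(z,0,0,\dots)$. Then $(\varphi,V_0,W)$ is a probe. For $x\in V_0\setminus A$, the map $\rho:N\to W_1-x$ is essential, because its restriction to $F$ is. Since $N$ deformation retracts onto $P$, the map $\varphi$ is essential in $W_1-x$. So the probe is good. In the tame case it is finitely good, by Lemma 3.

Conversely, let $(\varphi,V,W)$ be a good probe at $p$. Let $H\subseteq W$ be the image of a null-homotopy of $\varphi$. Choose $\delta>0$ with $X\cap B(p,2\delta)\subseteq V$, and put $V'=X\cap B(p,\delta)$.

Let $f:X\to X$ fix $A$ pointwise. If $f$ is close enough to the identity, the straight homotopy $h_t$ from $\mathrm{id}$ to $f$ moves points by less than $\delta$ and keeps $H$ in $W$. Suppose $x\in V'\setminus f(X)$. Then $x\notin A$. The homotopy $h_t\varphi$ avoids $x$, because each point of $\varphi(P)$ is in $A$ or outside $V$. Moreover, $f\varphi$ contracts in $f(H)\subseteq W-x$. So $\varphi_x$ is null-homotopic.

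Since the probe is good, the open set $V'\setminus f(X)$ must be empty. Also, an isolated point is fixed by all maps close to the identity. The ε-surjection property now follows by compactness. ∎

## 5. The algorithm

**Proposition 6.** *Let $X$ and $A$ be semicomputable relative to $\mathcal O$. Suppose that $p$ has a finitely good probe, or that $p$ has a good probe and $\mathcal O\ge_T\emptyset'$. Then there are an open neighbourhood $V_p$ of $p$ in $X$ and an $\mathcal O$-c.e. family $\mathcal B_p$ of rational balls such that:*

1. *every ball in $\mathcal B_p$ meets $X$;*
2. *every rational ball that meets $V_p\setminus A$ belongs to $\mathcal B_p$.*

*Proof.* We treat the first case. For the second, delete the word "finitely" throughout.

*Fixed data.* Let $(\varphi,V,W)$ be the probe. Choose a block $\Omega$ that contains the image of a null-homotopy of $\varphi$ and satisfies $K:=X\cap\Omega\subseteq W$. Choose a rational ball $B_0\ni p$ with $X\cap B_0\subseteq V$, and put
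$$F=(K\setminus B_0)\cup(K\cap A).$$
The sets $K$ and $F$ are $\mathcal O$-semicomputable, $\varphi(P)\subseteq F$, and $\varphi$ is null-homotopic in $K$. Apply Lemma 4 to $X\cap B_0$, $W$ and $F$. We obtain a block $N$, a map $\rho:N\to W$ and a neighbourhood $V_p\subseteq V$ of $p$.

*The enumeration.* A *test* for a rational ball $B$ is a pair of blocks $(Y,E)$ with
$$K\setminus B\subseteq\operatorname{int}Y,\qquad F\subseteq\operatorname{int}E,\qquad E\subseteq Y\cap N.$$
Tests can be enumerated relative to $\mathcal O$, uniformly in $B$. To a test associate the space
$$T=(Y\times\{0\})\cup(E\times[0,1])\cup(N\times\{1\})$$
and the map $\psi:P\to T$ given by $\psi(z)=(\varphi(z),1)$. Put $B$ in $\mathcal B_p$ if $\psi$ is finitely essential for some test for $B$.

This is effective, although $\varphi$ and $\rho$ need not be computable. Fix once and for all a rational piecewise linear (PL) map $\varphi_0:P\to N$ that has finitely many nonzero coordinates and is homotopic to $\varphi$ in $N$. The space $T$ is the product of an explicit rational polyhedron with a Hilbert cube, and $\psi\simeq(\varphi_0,1)$. From a test we can thus compute a simplicial model of $\psi$. By Lemma 1, $\mathcal B_p$ is $\mathcal O$-c.e.

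*Proof of 1.* If $B\cap X=\emptyset$, every test has $K\subseteq Y$. Then $\psi$ slides along $E\times[0,1]$ to level $0$ and contracts in $K\times\{0\}$. So $B\notin\mathcal B_p$.

*Proof of 2.* Choose $x\in B\cap V_p\setminus A$ with $\varphi_x$ finitely essential. Then $F\subseteq\rho(N)\subseteq W-x$ and $K\setminus B\subseteq W-x$. Define a map $S$ on $(Q\times\{0\})\cup(N\times[0,1])$ by
$$S(y,0)=y\quad(y\in Q),\qquad S(y,t)=(1-t)y+t\rho(y)\quad(y\in N).$$
The relatively open set $G=S^{-1}(r^{-1}(W-x))$ contains
$$(K\setminus B)\times\{0\},\qquad F\times[0,1],\qquad N\times\{1\}.$$

Choose a block neighbourhood $Y$ of $(K\setminus B)\cup F$ with $Y\times\{0\}\subseteq G$. Then choose a block neighbourhood $E\subseteq Y\cap N$ of $F$ with $E\times[0,1]\subseteq G$. This is a test with $T\subseteq G$. The map $rS:T\to W-x$ satisfies $rS\psi=\rho\varphi=\varphi_x$. Hence $\psi$ is finitely essential. ∎

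**Proof of Theorems A and D(1).** Necessity in Theorem A is [AH2, Corollary 5.5]. For sufficiency, consider an $\mathcal O$-semicomputable copy of $(X,A)$ in $Q$. Propositions 5 and 6 give $V_p$ and $\mathcal B_p$ for every non-isolated $p$.

If $p$ is isolated, then $\{p\}$ is the intersection of $X$ with a block, so it is $\mathcal O$-semicomputable. Take $V_p=\{p\}$, and let $\mathcal B_p$ consist of the rational balls containing $p$.

Finitely many sets $V_p$ cover $X$. The union of the corresponding families is $\mathcal O$-c.e., consists of balls meeting $X$, and contains every rational ball meeting $X\setminus A$. Since $X\setminus A$ is dense in $X$, it is exactly the family of rational balls meeting $X$. ∎

To recover Iljazović's theorem, let $M$ be a compact manifold. Then $M$ and $\partial M$ are ANRs, and $M$ is tame by Theorem B(b). The boundary sphere of a ball or half-ball in a chart is a good probe. So Proposition 5 and Theorem A apply.

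## 6. Tame spaces

### Proof of Theorem B

Tameness is local, and it is trivial at isolated points. So let $p$ be non-isolated, and let $W_1\ni p$ be an open subset of the given neighbourhood.

**(a)** We use the standard neighbourhoods of [Ha, Proposition A.4]. Let $p$ lie in an open $m$-cell, and let $W^m$ be a small open ball about $p$ in that cell. For $k>m$, let $W^k$ be the union of $W^{k-1}$ and the collars
$$\{\chi(s\theta):\theta\in S^{k-1},\ \chi(\theta)\in W^{k-1},\ 1-\delta_k<s<1\},$$
where $\chi$ ranges over the characteristic maps of the $k$-cells. The set $W^k$ is open in the $k$-skeleton. Increasing $s$ to $1$ deformation retracts it onto $W^{k-1}$, so it is contractible. If the ball and the $\delta_k$ are small, then $W=\bigcup_kW^k$ lies in $W_1$.

Consider the points $x\in W$ that lie in an open cell, of dimension $k$ say, but in the closure of no cell of higher dimension. They are dense: in any nonempty open set, take a point of a cell of the largest dimension meeting that set. For such $x$, the collar deformations in dimensions above $k$ give a deformation retraction of $W-x$ onto $W^k-x$. It suffices to cover $W^k-x$ by two contractible relatively open sets, since their preimages then give (T2).

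If $k=m$, then $W^k-x$ is a punctured ball and this is clear. If $k>m$, write $x=\chi(s_0\theta_0)$ and put
$$U_1=W^k\setminus\{\chi(s\theta_0):s\le s_0\},\qquad U_2=\{\chi(s\theta):\theta\in\Theta,\ 1-\delta_k<s<s_0\}.$$
Here $\Theta$ is a small open disc about $\theta_0$ in $S^{k-1}$, or a point if $k=1$. The set $U_1$ deformation retracts onto $W^{k-1}$, the set $U_2$ is an open cell, and their union is $W^k-x$.

**(b)** After shrinking the cone, take $W=L\times[0,1)/L\times\{0\}\subseteq W_1$. By (R2), $L$ is an ANR. Let $x=(\theta_0,s_0)$ with $s_0>0$, and choose an open $\Theta\ni\theta_0$ that is null-homotopic in $L$. Then $W-x$ is the union of $W\setminus(\{\theta_0\}\times[s_0,1))$ and $\Theta\times(s_0,1)$. The first set contracts radially. The second is null-homotopic in $L\times(s_0,1)$. So (T2) holds.

**(c)** The factors are ANRs by (R2). Choose an open product $O_1\times O_2\subseteq W_1$ containing $p$. Inside it choose an open product $W=O_1'\times O_2'$ containing $p$, with $O_i'$ null-homotopic in $O_i$. For $x=(x_1,x_2)\in W$,
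$$W-x=\big((O_1'-x_1)\times O_2'\big)\cup\big(O_1'\times(O_2'-x_2)\big).$$
Pick $y\in O_2'-x_2$. The first set deforms within $(O_1'-x_1)\times O_2$ into $(O_1'-x_1)\times\{y\}$, and then contracts in $O_1\times\{y\}$. Both steps avoid $x$. The second set is symmetric. So (T2) holds.

**(d)** Let $W\subseteq W_1$ be a small convex open ball about $p$. By [BH, Proposition II.1.4], geodesics in $W$ are unique and depend continuously on their endpoints, and local geodesics of length at most $3\operatorname{diam}W$ are geodesics.

Let $x$ be an interior point of a geodesic $[a,b]\subseteq W$. The sets
$$\{y\in W:x\notin[y,a]\}\quad\text{and}\quad\{y\in W:x\notin[y,b]\}$$
are open, and they contract along geodesics to $a$ and $b$ respectively. Their union is $W-x$, unless some $y\ne x$ has $x\in[y,a]\cap[y,b]$.

Suppose two points $x\ne x'$ of $[a,b]$ have such witnesses $y$ and $y'$. The broken geodesic through $y,x,x',y'$ is a local geodesic, hence a geodesic. So the balls $B(y,d(y,x))$ and $B(y',d(y',x'))$ are disjoint. By separability, only countably many points of $[a,b]$ have a witness. Every nonempty open subset of $W$ contains a nondegenerate geodesic, so (T2) holds on a dense set.

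In the last two cases, choose an open $W\ni p$ that is null-homotopic in $W_1$.

**(e)** The space of maps $D^2\to W_1$ is separable and completely metrizable. For each nonempty open $O\subseteq W_1$, the maps whose image does not contain $O$ form a dense open set. By Baire's theorem there is a dense sequence of maps $f_i$ with nowhere dense images. By Baire's theorem again, the points $x\in W$ outside all these images are dense.

For such $x$, a loop $\gamma$ in $W-x$ extends to a map $f:D^2\to W_1$. If $f_i$ is close to $f$, then $\gamma$ is homotopic in $W_1-x$ to $f_i|_{\partial D^2}$, which is null-homotopic there. So (T1) holds.

**(f)** Let $x\in W$ have a Euclidean neighbourhood of dimension $n\ne2$. Then $W_1$ is obtained by attaching an $n$-cell to a deformation retract of $W_1-x$. Attaching a cell of dimension other than 2 is injective on fundamental groups. So (T1) holds. ∎

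### Proof of Corollary C

Let $X$ be a nonempty homogeneous compact ANR of dimension $n$. If $n\le2$, then $X$ is a manifold [BB]. If $n>2$, then $X$ has the disjoint $(0,2)$-cells property [Kr]. In both cases $X$ is tame. It remains to prove the ε-surjection property.

Let $S_\varepsilon$ be the intersection of the images of all maps $X\to X$ that are $\varepsilon$-close to the identity. It is closed. We claim that some $S_\varepsilon$ is nonempty.

Write $H^k_c(U)=\check H^k(X,X\setminus U;\mathbb Z)$ for open $U\subseteq X$. By Alexandroff's theorem [HW, Chapter VIII], $H^n_c(U)\neq0$ for some open $U$, while $H^{n+1}_c$ vanishes on all open sets. By the Mayer–Vietoris sequence and continuity, $H^n_c(U)$ is generated by the images of the groups $H^n_c(B)$, where $B$ ranges over any open cover of $U$.

Suppose every $S_\varepsilon$ is empty, and let $x\in U$. Choose $f:X\to X$ missing $x$, so close to the identity that the straight homotopy $h_t$ keeps $X\setminus U$ away from $x$. Choose an open $B$ with $x\in B\subseteq U$ that misses $f(X)$ and every $h_t(X\setminus U)$. The inclusion $(X,X\setminus U)\to(X,X\setminus B)$ is homotopic, as a map of pairs, to a map into $X\setminus B$. So $H^n_c(B)\to H^n_c(U)$ is zero. Such sets $B$ cover $U$, which gives the contradiction $H^n_c(U)=0$.

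By uniform continuity, a homeomorphism of $X$ carries each $S_\varepsilon$ into some $S_{\varepsilon'}$. Homogeneity therefore gives $X=\bigcup_kS_{1/k}$. By Baire's theorem, some $S_{1/k}$ has nonempty interior. Finitely many of its images under homeomorphisms cover $X$. Hence $X=S_\varepsilon$ for some $\varepsilon>0$, and Theorem A applies. ∎

## 7. The counterexample

We prove Theorem D(2). Let Halt denote the halting set, with indices $k\ge1$. In this section $|\cdot|$ is the maximum norm, and each Euclidean space is included in larger ones by appending zeros.

### 7.1. The background space

In $\mathbb R^4$, let $\Lambda$ be the union of the 3-space $\{x_4=0\}$ and the plane $\{x_2=x_3=0\}$. They meet in the first coordinate axis. Put
$$C=\{c\in\Lambda:|c|\le1\},\qquad L=\{c\in\Lambda:|c|=1\}.$$
Then $C$ is the cone on $L$. The set $L$ is the union of a 2-sphere $L^2$ and a circle $L^1$, which meet in the two points $\pm\mathbf e_1$. We have:

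$(*)$ *If $x\in C\setminus L$ is not on the axis, then the inclusion $L\to\Lambda-x$ is essential.*

Indeed, orthogonal projection retracts $\Lambda$ onto the subspace containing $x$ and sends the other subspace to the axis. One of $L^1,L^2$ surrounds $x$ in the first subspace.

### 7.2. Contractible complexes that encode halting

González-Acuña, Gordon and Simon [GGS, §3] constructed a finitely presented group $G$ that contains every finitely presented group, satisfies $H_1(G)=\mathbb Z$ and $H_2(G)=0$, and is normally generated by one element $\mu$. By the Novikov–Boone construction, there is then a computable sequence of words $w_k$ such that $w_k=1$ in $G$ if and only if $k\in\mathrm{Halt}$.

Let $Y_2$ be a finite connected 2-dimensional simplicial complex with fundamental group $G$. The group $H_2(Y_2)$ is free abelian. Since $H_2(G)=0$, Hopf's theorem shows that it has a basis represented by spheres $\alpha_1,\dots,\alpha_m$. Attach 3-cells along them to obtain $Y$. Then $\pi_1(Y)=G$, and $Y$ has the homology of a circle.

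Attach an open 2-cell $e$ along $\mu$ to obtain $J=Y\cup e$. It is simply connected and acyclic, hence contractible. We take all attaching maps to be simplicial.

Fix a map $\beta:L^2\to Y_2$, simplicial on a rational subdivision, with these properties:

* it sends an arc joining $\pm\mathbf e_1$ to the base point;
* it represents $\alpha_1+\dots+\alpha_m$ in $\pi_2(Y_2)$;
* it is surjective.

Surjectivity is arranged by adding, for each simplex, a null-homotopic sphere folded onto that simplex.

Extend $\beta$ to a simplicial map $\iota_k:L\to Y_2$ by tracing $w_k$ on one half of $L^1$ and the constant loop on the other. Let $M_k$ be the mapping cylinder of $\iota_k:L\to J$, with $L$ identified with the free end $L\times\{0\}$. It is a contractible finite CW complex of dimension 3.

**Lemma 7.**

1. *If $k\in\mathrm{Halt}$, then $L$ is null-homotopic in $M_k\setminus e$.*
2. *If $k\notin\mathrm{Halt}$, then $L\to M_k-x$ is essential for a dense set of $x\in M_k\setminus L$.*

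*Proof.* (1) Collapsing the arc shows that $\iota_k$ factors through $S^2\vee S^1\vee S^1$. If $w_k=1$, it is null-homotopic in $Y$ on each summand.

(2) Since $\beta$ is surjective, points of the following three kinds are dense in $M_k$.

*The point $x$ lies in $e$.* Then $M_k-x$ deformation retracts onto $Y$, and the inclusion of $L$ becomes $\iota_k$. This is essential, since $w_k\ne1$.

*The point $x$ lies in the $i$-th open 3-cell of $J$.* Then $H_2(M_k-x)$ is infinite cyclic and generated by $\alpha_i$, and the other $\alpha_j$ vanish in it. So $L^2$ represents a generator.

*The point $x$ lies in $(L\setminus\{\pm\mathbf e_1\})\times(0,1)$.* Write $x=(z,t)$, where $z\in L^n$ and $n\in\{1,2\}$. Let $U$ be a small open $n$-disc about $z$ in $L$. Radial projection from $x$ retracts $M_k-x$ onto $M_k\setminus(U\times(0,1))$. In that space $U\times\{0\}$ is open. Collapsing its complement gives a map to $S^n$ that has degree $\pm1$ on $L^n$. ∎

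### 7.3. Semicomputable pieces

For $c$ in a cube $[-1,1]^n$, put $j(c)=(1-|c|)(c,1)\in[-1,1]^{n+1}$. This map vanishes exactly on the boundary and is injective on the interior.

Realize $Y_2$ as a rational polyhedron. A cell attached by a rational PL map $\alpha$ can be realized as the image of $c\mapsto(|c|\,\alpha(c/|c|),\,j(c))$, extended continuously at $0$, using new coordinates for $j$. So we may take $J$ to be a computable compact subset of some cube $[-1,1]^b$. Realize the mapping cylinders as
$$M_k=\{((1-t)z,\ t,\ t\iota_k(z)):z\in L,\ 0\le t\le1\}\ \cup\ (\{0\}\times\{1\}\times J).$$
These are uniformly computable subsets of $[-1,1]^{5+b}$, and $M_k\cap\mathbb R^4=L$.

Fix $u\in e$. The compact set
$$\{(v,t,ty):v\in[-1,1]^4,\ t\in[0,1],\ y\in Y\}$$
does not contain $(0,1,u)$. Choose a closed rational box $\Delta\subseteq[-1,1]^4\times\mathbb R^{1+b}$ that misses this set and has $(0,1,u)$ in its interior. Then $\Delta$ misses $\mathbb R^4$ and every $M_k\setminus e$.

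Let $q=10+b$. We define sets $D_k\subseteq[-1,1]^q$ by switching to a nearby set when a machine halts; compare [AH1].

* If $k\notin\mathrm{Halt}$, put $D_k=M_k$.
* If $k$ enters Halt at stage $s$, search for a rational PL map $h:C\to[-1,1]^{5+b}$ that fixes $L$, and whose image misses $\Delta$ and lies in the open $2^{-s}$-neighbourhood of $M_k$. Put
$$D_k=\{(h(c),\,2^{-s}j(c)):c\in C\}.$$

The conditions on $h$ are semidecidable. The search succeeds by Lemma 7(1) and PL approximation. In the second case $(D_k,L)$ is homeomorphic to $(C,L)$.

In both cases $D_k$ is a contractible finite complex with $D_k\cap\mathbb R^4=L$. Moreover,
$$D_k\cap(\operatorname{int}\Delta\times\mathbb R^5)\ne\emptyset\iff k\notin\mathrm{Halt}.\tag{1}$$

The sets $D_k$ are uniformly semicomputable. At each stage $s$ by which $k$ has not entered Halt, start enumerating the open set $\{y:d(y,M_k)>2^{-s}\}$. This set misses $D_k$ whatever happens later. If $k$ enters Halt, compute $D_k$ and enumerate its complement.

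### 7.4. The space

Let $\sigma_k(y)=2^{-k}\mathbf e_1+2^{-k-3}y$. The cubes $\sigma_k([-1,1]^q)$ have disjoint projections to the first axis, and they converge effectively to $0$. The $k$-th cube meets $\Lambda$ in $\sigma_k(C)$. Replace each $\sigma_k(C)$ by the *piece* $\sigma_k(D_k)$:
$$X^\circ=\Big(\Lambda\setminus\bigcup_k\sigma_k(C\setminus L)\Big)\cup\bigcup_k\sigma_k(D_k).$$
This set is closed in $\mathbb R^q$, and its complement is effectively open.

Using stereographic projection, let
$$X=X^\circ\cup\{\infty\}\subseteq S^q\subseteq\mathbb R^{q+1}.$$
Then $X$ is semicomputable. It has dimension 3, by the countable sum theorem.

**Computing $X$ requires $\emptyset'$.** By (1), $X^\circ$ meets the open set $\sigma_k(\operatorname{int}\Delta\times\mathbb R^5)$ if and only if $k\notin\mathrm{Halt}$. If $X$ is $\mathcal O$-computable, the complement of Halt is therefore $\mathcal O$-c.e. Hence $\mathcal O\ge_T\emptyset'$.

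**$X$ is an ANR.** Inversion identifies a neighbourhood of $\infty$ in $X$ with a neighbourhood of $0$ in $\Lambda$. So every point of $X$ other than $0$ has a neighbourhood homeomorphic to an open subset of a finite CW complex.

Since $C$ and $D_k$ are absolute retracts, there are maps
$$\pi:X^\circ\to\Lambda,\qquad \eta:\Lambda\to X^\circ$$
that fix $\Lambda\setminus\bigcup_k\sigma_k(C\setminus L)$ pointwise and satisfy $\pi(\sigma_kD_k)\subseteq\sigma_kC$ and $\eta(\sigma_kC)\subseteq\sigma_kD_k$. For the same reason, $\eta\pi$ is homotopic to the identity by a homotopy that fixes the same set and preserves each piece. These maps and the homotopy are continuous at $0$, because the pieces shrink to $0$.

For $a=3\cdot2^{-k-1}$, each cube $\sigma_i([-1,1]^q)$ lies inside or outside $[-a,a]^q$. So $X^\circ\cap[-a,a]^q$ is homotopy dominated by $aC$, and is therefore contractible. Thus $X$ is a locally contractible compact subset of a Euclidean space, and hence an ANR [Ha, Theorem A.7]. By Theorem B(a), it is tame at every point other than $0$.

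**$X$ has the ε-surjection property.** By Proposition 5, it suffices to find good probes. At $\infty$, use inversion, a small copy of $L$, and $(*)$.

For $p\in X^\circ$, choose $R>\max(1,|p|)$. Let $W=X^\circ$, let $V=X^\circ\cap(-R,R)^q$, and let $\varphi$ be the inclusion of $RL$. The map $\eta|_{RC}$ shows that $\varphi$ is null-homotopic. So this is a probe. We check essentiality at two kinds of points.

If $x\in V$ lies outside the axis and all the pieces, then $\pi$ maps $X^\circ-x$ into $\Lambda-x$. So $\varphi_x$ is essential by $(*)$, scaled by $R$.

Now let $x=\sigma_k(x')$ with $x'\in D_k\setminus L$. Define a retraction $X^\circ\to\sigma_k(D_k)$ as follows: outside this piece, apply $\pi$ and then project radially from $2^{-k}\mathbf e_1$ onto $\sigma_k(L)$. This retraction maps $RL$ homeomorphically onto $\sigma_k(L)$, and it sends no point other than $x$ to $x$. So $\varphi_x$ is essential whenever $L\to D_k-x'$ is essential. That holds for a dense set of $x'$, by Lemma 7(2) if $k\notin\mathrm{Halt}$ and by $(*)$ if $k\in\mathrm{Halt}$.

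The points treated are dense in $V$, so the probe is good. Finally, $X$ is not tame at $0$, by Theorem A. This proves Theorem D(2). ∎

I do not know whether a 2-dimensional example exists.
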